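# The Hofmann–Iosevich distance theorem by a greedy choice of strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann and Iosevich proved that a compact planar set of Hausdorff dimension greater than 1 has a distance set of positive length for almost every ellipse. We give a one-page proof of a stronger, pinned statement. The proof uses only basic properties of Lebesgue measure and the definition of Hausdorff dimension. It needs no Fourier transform, projection theorem, $L^2$ estimate or Frostman measure. Two complements extend the result to Borel sets and to arbitrary norms.

## 1. The theorem and its known proofs

We write $\dim$ for Hausdorff dimension and $|X|$ for the Lebesgue measure of a set $X$. We use the convention $1/0=\infty$.

Let $R_\phi$ be rotation by $\phi$. Let $\|\cdot\|_{a,\phi}$ be the norm whose unit ball is the ellipse with semi-axes $a_1,a_2$, rotated by $\phi$. Put
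$$\Delta_{a,\phi}(E)=\{\|x-y\|_{a,\phi}:x,y\in E\}.$$

Hofmann and Iosevich [HI, abstract and Theorem 0.1 of the arXiv version] proved the following. If $E\subset[0,1]^2$ is compact and $\dim E>1$, then $|\Delta_{a,\phi}(E)|>0$ for almost every $(a,\phi)\in[1,2]^2\times[0,\pi]$. In particular, this length has positive expectation. We prove a stronger form.

**Theorem 1.** *Let $E\subset\mathbb R^2$ be compact with $\dim E>1$. Fix any point $p\in\mathbb R^2$, any angle $\phi$ and any $a_1>0$. Then*
$$\big|\{\|x-p\|_{a,\phi}:x\in E\}\big|>0\qquad\text{for almost every }a_2>0.$$

To recover their theorem, take $p\in E$ and apply Fubini's theorem. The function $(a,\phi)\mapsto|\Delta_{a,\phi}(E)|$ is measurable because the sets $\Delta_{a,\phi}(E)$ are the sections of a compact set.

### Known proofs

**Circular averages.** The proof in [HI] puts a Frostman measure on $E$ and applies Mattila's Fourier-analytic criterion. The resulting integral is estimated on average by stationary phase and by decompositions in frequency, distance and angle.

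**The full Falconer conjecture.** For a fixed ellipse, the conclusion was proved for $\dim E>4/3$ by Wolff [W] and for $\dim E>5/4$ by Guth, Iosevich, Ou and Wang [GIOW]. The 2026 preprint [O] obtains it for $\dim E>1$; see also the reworkings [BIY] and [ILLLR]. This covers every ellipse, but the proofs are long multiscale Fourier arguments.

**Marstrand's theorem.** The form $x_1^2+tx_2^2$ is a linear projection of $(x_1^2,x_2^2)$, so Theorem 1 follows from Marstrand's projection theorem [Mar]. I have no reference for this reduction, but it is easy, and I treat it as known. It is the simplest existing route that I am aware of.

The reduction leaves the whole difficulty inside Marstrand's theorem. The short proofs of that theorem include Kaufman's Fourier proof [Kau], Mattila's density proof [Mat, Chapter 9] and the combinatorial proof of Lima and Moreira [LM]. They share four ingredients:

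1. an existence theorem for a well-spread measure on $E$, such as Frostman's lemma;
2. a transversality estimate for pairs of points;
3. a second-moment argument;
4. a geometric series over dyadic scales.

### What is new

The proof below keeps ingredients 2 and 4, which take a few lines each. It replaces both 1 and 3 by a finite greedy selection: *keep choosing strips as long as each one is at least half new.* Thus the multiscale construction and weak limit behind Frostman's lemma disappear, and no other outside theorem takes their place. I know of no earlier proof of Theorem 1, or of Marstrand's theorem, by this selection.

The individual devices are classical. The duality between projections and families of lines goes back to Besicovitch [B]. The half-area rule is the selection rule of Córdoba and Fefferman [CF]. The discrete potential in (3) below is of the kind constructed by Evans [E]. Step 3 is a standard fact about such potentials, and we prove it in full.

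Section 2 is the entire proof of Theorem 1. It bypasses, and does not reprove, the auxiliary Fourier estimate of [HI].

## 2. Proof of Theorem 1

Translate and rotate so that $p=0$ and $\phi=0$. Then
$$a_1^2\,\|x\|_{a,0}^2=q_t(x):=x_1^2+tx_2^2,\qquad t=a_1^2/a_2^2 .$$
Smooth functions of one variable map null sets to null sets, so it suffices to show that $|q_t(E)|>0$ for almost every $t>0$.

Suppose instead that, for some $T$, the set
$$A=\{t\in[0,T]:|q_t(E)|=0\}$$
has positive measure. (It is measurable, since the sets $q_t(E)$ are the sections of a compact set.) We show that $\dim E\le1$.

Replacing $E$ by $\{(|x_1|,|x_2|):x\in E\}$ changes neither $q_t(E)$ nor $\dim E$, so assume $E\subset[0,\infty)^2$. Let $E'$ be the part of $E$ off the coordinate axes. The axes have dimension 1, so it is enough to show that $\dim E'\le 1$.

For $\delta>0$ and $x\in E$, define the *strip*
$$S_x=\{(t,\,q_t(x)+h):t\in A,\ 0\le h\le\delta\}.$$
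Its area is $\delta|A|$.

**Step 1. Strips of distant points overlap little.** Let $x\in E'$ and $y\in E$. Put $u=x_1^2-y_1^2$ and $v=x_2^2-y_2^2$. The strips $S_x$ and $S_y$ can meet only above the interval
$$J=\{t\in[0,T]:|u+tv|\le\delta\}.$$
If $J$ is nonempty, then $|J|\,|v|\le2\delta$ and $|u|\le\delta+T|v|$. Hence $|J|(|u|+|v|)\le(3T+2)\delta$. Also $|u|+|v|\ge\min(x_1,x_2)\,|x-y|$. With $C_x=(3T+2)/\min(x_1,x_2)$, we obtain
$$|J|\le\frac{C_x\,\delta}{|x-y|},\qquad\text{and so}\qquad|S_x\cap S_y|\le\frac{C_x\,\delta^2}{|x-y|}.\tag{1}$$

**Step 2. A few strips cover half of every strip.** Let $U_\delta=\bigcup_{x\in E}S_x$. This set is measurable, being the part of a compact set that lies above $A$. For $t\in A$ the set $q_t(E)$ is compact and null. By dominated convergence,
$$|U_\delta|=\int_A\big|q_t(E)+[0,\delta]\big|\,dt\longrightarrow0\qquad(\delta\to0).$$

Choose points $y_1,y_2,\dots\in E$, for as long as possible, so that each $S_{y_i}$ has at least half its area outside the earlier strips. Each choice uses up area at least $\delta|A|/2$ in $U_\delta$. The process therefore stops, after $n$ steps say, with $n\delta|A|/2\le|U_\delta|$.

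When it stops, every strip $S_x$ is at least half covered by the chosen ones. Thus $\sum_i|S_x\cap S_{y_i}|\ge\delta|A|/2$. Using (1), we have
$$n\delta\le\frac{2|U_\delta|}{|A|},\qquad\text{while}\qquad\sum_{i=1}^n\frac{\delta}{|x-y_i|}\ge\frac{|A|}{2C_x}\quad\text{for all }x\in E'.\tag{2}$$

Give each chosen point the weight $\delta$. The total weight $n\delta$ tends to $0$ with $\delta$, whereas the lower bound in (2) does not depend on $\delta$. For each $k\ge1$, run the selection with $\delta$ so small that the total weight is at most $2^{-k}$. List the points from all these runs in one sequence $(y_i)$, with weights $w_i>0$. Then
$$\sum_iw_i\le1,\qquad\text{while}\qquad\sum_i\frac{w_i}{|x-y_i|}=\infty\quad\text{for all }x\in E'.\tag{3}$$

**Step 3. Property (3) forces $\dim E'\le1$.** Fix $\sigma>s>1$, and let $r$ range over $1,\frac12,\frac14,\dots$. Let $W(x,r)$ be the total weight in the closed disc of radius $r$ about $x$. Grouping the $y_i$ by their distance from $x$ gives
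$$\sum_i\frac{w_i}{|x-y_i|}\le1+2\sum_r\frac{W(x,r)}{r}.$$
Since $\sum_r r^{s-1}<\infty$, every $x\in E'$ belongs to
$$H_r=\{x:W(x,r)>r^s\}$$
for infinitely many $r$.

The total weight is at most 1, so any disjoint family of discs of radius $r$ centred in $H_r$ has at most $r^{-s}$ members. Take a maximal such family and double the radii. This covers $H_r$ by at most $r^{-s}$ discs of diameter $4r$.

For any $r_0>0$, the discs obtained from all $r\le r_0$ cover $E'$. The sum of the $\sigma$-th powers of their diameters is at most
$$\sum_{r\le r_0}r^{-s}(4r)^\sigma,$$
which tends to $0$ with $r_0$. Hence $\dim E'\le\sigma$ for every $\sigma>1$, as required. ∎

## 3. Two complements

Nothing in this section is needed for Theorem 1. We remove the compactness assumption, and we prove a strengthened form of Remark 2 of [HI].

### 3.1. Borel sets

If the strips may have different widths, the same selection handles Borel sets. We state the result for a general family of maps. Statements of this kind are well known, with proofs by other methods; see [PS] and [LMS]. The one additional fact we use is Lusin's theorem that a continuous image of a Borel set is Lebesgue measurable [Kec, Theorem 21.10].

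**Proposition 2.** *Let $\Omega\subset\mathbb R^d$ be compact, let $E\subset\mathbb R^2$ be Borel, and let $(t,x)\mapsto f_t(x)$ be a continuous real function on $\Omega\times\mathbb R^2$. Suppose that for each $x\in E$ there is $C_x>0$ such that*
$$\big|\{t\in\Omega:|f_t(x)-f_t(y)|\le\delta\}\big|\le\frac{C_x\,\delta}{|x-y|}\qquad(y\in E,\ \delta>0).\tag{4}$$
*If $\dim E>1$, then $|f_t(E)|>0$ for almost every $t\in\Omega$.*

*Proof.* The set $\{(t,f_t(x)):t\in\Omega,\ x\in E\}$ is measurable. Suppose the conclusion fails. By Fubini's theorem and inner regularity, there is a compact $A\subset\Omega$ with $|A|>0$ above which this set is null. Enclose that null part in an open set $U$ with $|U|<\varepsilon$. Put
$$S(x,\delta)=\{(t,f_t(x)+h):t\in A,\ 0\le h\le\delta\}.$$

Call a measurable set $G\subset U$ a *half-strip* if $G\subset S(y,\delta)$ and $|G|\ge\delta|A|/2$ for some $y\in E$ and $\delta>0$. By Zorn's lemma, take a maximal disjoint family of half-strips $G_i\subset S(y_i,\delta_i)$. The family is countable, and $\sum_i\delta_i\le2\varepsilon/|A|$.

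Let $x\in E$. Since $A$ is compact, $S(x,\delta)\subset U$ for some $\delta>0$. By maximality, $S(x,\delta)\setminus\bigcup_iG_i$ is not a half-strip. So (4) gives
$$\frac{\delta|A|}2\le\sum_i|S(x,\delta)\cap S(y_i,\delta_i)|\le\sum_i\min(\delta,\delta_i)\,\frac{C_x\max(\delta,\delta_i)}{|x-y_i|}=C_x\,\delta\sum_i\frac{\delta_i}{|x-y_i|}.$$
Use the $\delta_i$ as weights, and combine the families for $\varepsilon=2^{-k-1}|A|$, $k\ge1$. This gives (3) for all $x\in E$. Step 3 then yields $\dim E\le1$, a contradiction. ∎

It follows that **Theorem 1 holds for Borel sets**. Indeed, the part of $E$ in some open quadrant has dimension greater than 1. On that part, the first inequality in (1) is exactly (4) for $f_t=q_t$.

### 3.2. Arbitrary norms

Remark 2 of [HI] replaces the circle by any smooth convex curve with non-vanishing curvature. Neither smoothness nor curvature is needed. Write $M_{a,\phi}=\operatorname{diag}(a_1,a_2)R_\phi$.

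**Theorem 3.** *Let $N$ be any norm on $\mathbb R^2$, let $E\subset\mathbb R^2$ be Borel with $\dim E>1$, and let $p\in\mathbb R^2$. Then $\{N(M_{a,\phi}(x-p)):x\in E\}$ has positive length for almost every $(a,\phi)\in(0,\infty)^2\times\mathbb R$.*

Stretching and rotating the unit ball of $N$ instead corresponds to the substitution $(a_1,a_2,\phi)\mapsto(1/a_1,1/a_2,-\phi)$, which preserves null sets.

We use two standard facts about a finite convex function $N$ [R, Theorem 25.5 and Corollary 24.5.1]. It is differentiable almost everywhere. If it has gradient $\xi$ at $z_0$, then its subgradients at $v$ tend to $\xi$ as $v\to z_0$. The subgradient inequalities at $v$ and $v'$ then give
$$N(v')-N(v)=\xi\cdot(v'-v)+o(|v'-v|)\qquad(v,v'\to z_0).\tag{5}$$

*Proof.* We verify (4) locally. Assume $p=0$. By countable stability of dimension, there is a point $x_0\ne0$ each of whose neighbourhoods meets $E$ in a set of dimension greater than 1. Rotating and dilating $E$ only shifts $\phi$ and rescales distances, so assume $x_0=(1,0)$.

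*Coordinates.* Let $z=(a_1\cos\psi,\,a_2\sin\psi)$ be the first column of $M_{a,\psi}$. Where $\sin\psi\cos\psi\ne0$, the map $\Phi(a,\psi)=(z,\psi)$ is a diffeomorphism onto an open set. In these coordinates the second column is
$$b(z,\psi)=(-z_1\tan\psi,\ z_2\cot\psi).$$
If $N$ has gradient $\xi$ at $z$, then $\xi_1z_1+\xi_2z_2=N(z)>0$. Therefore
$$\xi\cdot\partial_\psi b=-\frac{\xi_1z_1}{\cos^2\psi}-\frac{\xi_2z_2}{\sin^2\psi}$$
vanishes for at most one value of $\tan^2\psi$.

Thus, for almost every $(z_0,\psi_0)$, the gradient $\xi$ exists at $z_0$ and $\xi\cdot\partial_\psi b(z_0,\psi_0)\ne0$. Fix such a point. It suffices to prove the conclusion almost everywhere in some closed ball $\Omega$ about $\Phi^{-1}(z_0,\psi_0)$, because countably many such balls cover almost all parameters.

*The estimate.* For $(\lambda,h)$ near $(1,0)$, put
$$g(z,\psi)=N\big(\lambda z+h\,b(z,\psi)\big)-N(z).$$
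By (5), there are $c>0$ and a small closed box $B$ centred at $(z_0,\psi_0)$ such that, for all $(\lambda,h)$ sufficiently near $(1,0)$,
$$|g(z,\psi')-g(z,\psi)|\ge c\,|h|\,|\psi'-\psi|\qquad\text{whenever }(z,\psi),(z,\psi')\in B.$$
Let $J=\{(z,\psi)\in B:|g|\le\delta\}$. Below, $C$ denotes constants independent of $\lambda$, $h$ and $\delta$. Fubini's theorem gives $|J|\,|h|\le C\delta$. At any point of $J$, the triangle inequality gives $|\lambda-1|N(z)\le\delta+|h|N(b)$, so $|\lambda-1|\le C(\delta+|h|)$. As in Step 1,
$$|J|\,\big(|\lambda-1|+|h|\big)\le C\delta.\tag{6}$$

*Conclusion.* Let $x,y$ lie in a small disc $V$ about $x_0$. Write $x=\rho(\cos\theta,\sin\theta)$ with $\theta$ small, and $y=\lambda x+hR_{\pi/2}x$. Then $|x-y|\le\rho(|\lambda-1|+|h|)$, and
$$N(M_{a,\phi}y)-N(M_{a,\phi}x)=\rho\,g\big(\Phi(a,\phi+\theta)\big).$$
If $V$ and $\Omega$ are small enough, then $\frac12\le\rho\le2$, estimate (6) applies, and $\Phi(a,\phi+\theta)\in B$ for all $(a,\phi)\in\Omega$. The Jacobian of $\Phi^{-1}$ is bounded on $B$. Hence (6) gives (4) for the maps $x\mapsto N(M_{a,\phi}x)$ on $E\cap V$, and Proposition 2 completes the proof. ∎

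## References

[B] A. S. Besicovitch, *On fundamental geometric properties of plane line-sets*, J. London Math. Soc. 39 (1964), 441–448.

[BIY] W. Burstein, A. Iosevich and A. Yavicoli, *Falconer's conjecture through descent and chaining*, arXiv:2611.14867.

[CF] A. Córdoba and R. Fefferman, *A geometric proof of the strong maximal theorem*, Ann. of Math. 102 (1975), 95–100.

[E] G. C. Evans, *Potentials and positively infinite singularities of harmonic functions*, Monatsh. Math. Phys. 43 (1936), 419–424.

[GIOW] L. Guth, A. Iosevich, Y. Ou and H. Wang, *On Falconer's distance set problem in the plane*, Invent. Math. 219 (2020), 779–830.

[HI] S. Hofmann and A. Iosevich, *Falconer conjecture in the plane for random metrics*, arXiv:math/0305132. See also *Circular averages and Falconer/Erdős distance conjecture in the plane for random metrics*, Proc. Amer. Math. Soc. 133 (2005), 133–143.

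[ILLLR] K. Inami, J. Li, Y. Liang, B. Liu and F. Romero Acosta, *On the proof of Falconer distance conjecture*, arXiv:2611.13789.

[Kau] R. Kaufman, *On Hausdorff dimension of projections*, Mathematika 15 (1968), 153–155.

[Kec] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[LM] Y. Lima and C. G. Moreira, *Yet another proof of Marstrand's theorem*, arXiv:1101.3252.

[LMS] J. E. López, C. G. Moreira and W. L. Silva, *A generalization of Marstrand's theorem*, arXiv:1412.4242.

[Mar] J. M. Marstrand, *Some fundamental geometrical properties of plane sets of fractional dimensions*, Proc. London Math. Soc. (3) 4 (1954), 257–302.

[Mat] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[O] OpenAI, *The Falconer distance conjecture in all dimensions*, preprint dated September 23, 2026.

[PS] Y. Peres and W. Schlag, *Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions*, Duke Math. J. 102 (2000), 193–251.

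[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[W] T. Wolff, *Decay of circular means of Fourier transforms of measures*, Internat. Math. Res. Notices 1999, no. 10, 547–567.
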